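\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gx}{G_{\phi}^{xor}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}
\title{Random 3CNF formulas elude the Lov\'{a}sz theta function up to $\Theta(n^{3/2})$ clauses, and no further}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One can try to refute a 3CNF formula $\phi$ with $n$ variables and $m$ clauses by reducing it to an independent set instance $G_\phi$ and testing whether $\vartheta(G_\phi)<m$. By analysing a subgraph $\Gx$, Feige and Ofek showed that this test fails on random formulas with $n^{3/2}/\mathrm{polylog}(n)$ clauses. Recent sum-of-squares lower bounds extend this to $o(n^{3/2})$ clauses. We determine the limiting probability that $\vartheta(\Gx)=m$ when $m\sim cn^{3/2}$. It is an explicit function of $c$, which jumps from about $0.98$ to $0$ at $c^*\approx0.0859$. On $G_\phi$ itself the test keeps failing beyond this point: with high probability $\vartheta(G_\phi)=m$ for every $c<(2-\sqrt2)/6\approx0.0976$. For $c\ge7$ the test succeeds with high probability, which confirms a conjecture of Feige and Ofek. For $n^{3/2}\ll m\ll n^2$ we show that $m-\vartheta(G_\phi)\sim\frac98(2-\sqrt2)m^2/n^2$.
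\end{abstract}

\section{Introduction}

A random 3CNF formula $\phi$ on $n$ variables consists of $m$ independent clauses. Each clause has a uniformly random ordered triple of distinct variables, and each of them is negated independently with probability $1/2$. Once $m$ exceeds a large constant times $n$, such a formula is unsatisfiable with high probability (w.h.p.), that is, with probability tending to $1$ as $n\to\infty$. The refutation problem asks for an efficient algorithm that certifies this fact. More clauses make the task easier, so a refutation method is judged by the number of clauses that it needs.

We study the following method, proposed by Feige \cite{Feige02}.
\begin{enumerate}
\item Build the graph $G_\phi$ whose vertices are the pairs $(C,\alpha)$, where $C$ is a clause and $\alpha$ is one of the seven assignments to its variables that satisfy it. Two vertices are adjacent if they give opposite values to some variable.
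\item Compute the Lov\'{a}sz function $\vartheta(G_\phi)$, and declare $\phi$ unsatisfiable if it is below $m$.
\end{enumerate}
The vertices of one clause form a clique, called its \emph{cloud}, so $\vartheta(G_\phi)\le m$. A satisfying assignment gives an independent set of size $m$, so the method never errs when it declares $\phi$ unsatisfiable.

Let $\Gx$ be the subgraph induced by the vertices $(C,\alpha)$ in which $\alpha$ makes an odd number of literals of $C$ true. Then $\vartheta(\Gx)\le\vartheta(G_\phi)$. Feige and Ofek \cite{FO06} proved that w.h.p.\ $\vartheta(\Gx)=m$ if $m=o(n^{3/2}/\log^{22}n)$. They observed that $\vartheta(\Gx)<m$ is likely when $m=cn^{3/2}$ and $c$ is large, and they conjectured the same for $G_\phi$.

We replace their main theorem by an exact limit law for $\Gx$. We then show that $\vartheta(G_\phi)=m$ w.h.p.\ even at some densities where w.h.p.\ $\vartheta(\Gx)<m$, and we prove their conjecture. This locates the threshold of the method up to a constant factor.

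\subsection{Related work}

The strongest earlier lower bounds come from the sum-of-squares hierarchy. A pseudoexpectation of large enough constant degree that satisfies $\phi$ as a 3XOR system yields $\vartheta(\Gx)=m$. Such pseudoexpectations were constructed by Grigoriev \cite{Gri} and Schoenebeck \cite{Sch}. Kothari, Mori, O'Donnell and Witmer \cite{KMOW} obtained the optimal degree up to logarithmic factors, and Zhu, Ren and Liu \cite{ZRL} recently removed the last logarithm. Their Theorem~1.2 implies that w.h.p.\ $\vartheta(\Gx)=m$ for $m=o(n^{3/2})$. Their Proposition~3.2 implies the same with probability at least $3/4$ for $m\le cn^{3/2}$, with a small unspecified $c$. No argument that satisfies every clause as a XOR can give high probability beyond $o(n^{3/2})$, because contradictory XOR subsystems of bounded size then appear with probability bounded away from zero.

Spectral algorithms refute random formulas with $n^{3/2+\epsilon}$ clauses \cite{FGK}, and with $cn^{3/2}$ clauses for large $c$ \cite{FO07}. The latter algorithm works with pairs of clauses that share two variables, and so does our upper bound. The new ingredient is a tight inequality for such a pair, valid for every feasible solution of the theta program. It resembles Tsirelson's bound \cite{Tsi}. We control its random part by Grothendieck's inequality, as Gu\'{e}don and Vershynin \cite{GV} do for sparse random graphs.

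Our lower bounds build on the vector solution of \cite{FO06}. Like \cite{ZRL}, we count subformulas through the graph formed by the variables that occur twice. We stop a derivation when it first becomes large, a device used in \cite{AL} and \cite{ZRL}. To obtain exact constants we have to identify which graphs occur. They turn out to be the outerplanar graphs for Lov\'{a}sz's function and the series-parallel graphs for Schrijver's variant. Roberson and Seppelt \cite{RS} found the same two classes for the first Lasserre level of graph isomorphism, without and with nonnegativity constraints. We enumerate these graphs by a standard kind of decomposition; see for example \cite{NRR}.

\section{Results}

The semidefinite program in \cite{FO06} contains nonnegativity constraints, so it computes Schrijver's variant $\vartheta'\le\vartheta$. The two functions lead to different constants. We treat them together, using the following notation.
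\begin{center}
\begin{tabular}{l|cc}
 & Lov\'{a}sz case & Schrijver case\\ \hline
function $\theta$ & $\vartheta$ & $\vartheta'$\\
polynomial $Q(s)$ & $s^3-(s-1)^3$ & $s^3$\\
constant $c^*$ & $\approx0.0859$ & $\approx0.0820$\\
constant $c^{**}$ & $(2-\sqrt2)/6\approx0.0976$ & $\sqrt6/27\approx0.0907$
\end{tabular}
\end{center}
To define $c^*$ exactly, put $\lambda=6c$ and consider the system
\begin{equation}\label{eq:system}
s=1+\lambda fs+\tfrac16\lambda^2sQ'(s),\qquad f=\tfrac12\lambda(s-1+f^2).
\end{equation}
Then $c^*$ is the largest $c$ for which \eqref{eq:system} has a solution with $s\ge1$ and $f\ge0$. Eliminating $f$, it is the maximum over $s\ge1$ of the root $c\ge0$ of
\[
\bigl(1/s+6c^2Q'(s)\bigr)^2=1-36c^2(s-1).
\]
For $c\le c^*$ let $(s,f)$ be the least such solution, and set
\begin{equation}\label{eq:mu}
\mu(c)=\frac{\ln s-s+1-f^2}{2}+\frac{\lambda^2Q(s)}{12}+\frac{\lambda f(s-1)}2+\frac{\lambda f^3}6 .
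\end{equation}

\begin{thm}\label{thm:xor}
Let $\phi$ be a random 3CNF formula with $m/n^{3/2}\to c$. Then
\[
\lim_{n\to\infty}\Pr\bigl[\theta(\Gx)=m\bigr]=
\begin{cases}\exp(-\mu(c)/2)&\text{if }0\le c<c^*,\\ 0&\text{if }c>c^*.\end{cases}
\]
\end{thm}

In both cases $\mu(c)=3c^2+81c^4+O(c^6)$ and $\mu(c^*)\approx0.03$. The limit therefore jumps at $c^*$, and at that one point it is not determined by $c$ alone. The next theorem shows that $c^*$ is not the threshold for $G_\phi$.

\begin{thm}\label{thm:sat}
Let $c<c^{**}$, and let $\phi$ be a random 3CNF formula with $m\le cn^{3/2}$ clauses. Then w.h.p.\ $\theta(G_\phi)=m$.
\end{thm}

The order $n^{3/2}$ is best possible.

\begin{thm}\label{thm:dense}
Let $\phi$ be a random 3CNF formula with $m$ clauses.
\begin{enumerate}
\item If $m\ge7n^{3/2}$, then w.h.p.\ $\vartheta'(G_\phi)\le\vartheta(G_\phi)\le m-n$.
\item If $m/n^{3/2}\to\infty$ and $m=o(n^2)$, then w.h.p.
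\[
\vartheta(G_\phi)=m-\Bigl(\frac{9(2-\sqrt2)}8+o(1)\Bigr)\frac{m^2}{n^2}.
\]
\end{enumerate}
\end{thm}

We do not determine the behaviour of $\theta(G_\phi)$ for $c^{**}\le c<7$, and we do not prove that it changes at a single value of $c$.

Theorem \ref{thm:xor} is proved through a proof system that has exactly the power of $\theta(\Gx)$. It is modelled on the system GE3 of \cite{FO06}. We write true as $1$ and false as $-1$. A clause on the variables $x,y,z$, read as a XOR, is then an \emph{equation} $xyz=\varepsilon$ with $\varepsilon=\pm1$. Clauses with different indices are always regarded as different.

\begin{definition}
A \emph{relation} is a statement $p=\sigma q$, where $\sigma=\pm1$ and each of $p,q$ is a variable or the constant $\one$. The system EQ derives relations by reflexivity, symmetry, transitivity and the following rules, in which the variables of a clause may be taken in any order.
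\begin{itemize}
\item[(E1)] Using a clause $xyz=\varepsilon$, from the premise $x=\sigma y$ derive $z=\sigma\varepsilon\one$.
\item[(E2)] Using a clause $xyz=\varepsilon$, from the premise $z=\sigma\one$ derive $x=\sigma\varepsilon y$.
\item[(E3)] Using two clauses $xyz=\varepsilon$ and $x'y'z'=\varepsilon'$, from the premises $x=\sigma x'$ and $y=\tau y'$ derive $z=\sigma\tau\varepsilon\varepsilon'z'$.
\end{itemize}
In the Lov\'{a}sz case the first premise of (E3) must be the trivial relation $x=x$, so the two clauses share a variable. EQ \emph{refutes} $\phi$ if it derives $p=-p$ for some $p$.
\end{definition}

Theorem \ref{thm:xor} follows by combining the next two lemmas.

\begin{lemma}\label{lem:eq}
For every formula $\phi$ with $m$ clauses, $\theta(\Gx)=m$ if and only if EQ does not refute $\phi$.
\end{lemma}

\begin{lemma}\label{lem:law}
If $m/n^{3/2}\to c$, the probability that EQ does not refute a random formula tends to $\exp(-\mu(c)/2)$ for $c<c^*$, and to $0$ for $c>c^*$.
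\end{lemma}

\section{SDP formulation of the $\vartheta$ function}

The function $\vartheta(G)$ of \cite{Lov} is the maximum of $\sum_i\ip{v_0}{v_i}$ over a unit vector $v_0$ and vectors $v_i$, one for each vertex, subject to
\[
\|v_i\|^2=\ip{v_0}{v_i}\ \text{ for every vertex }i,\qquad
\ip{v_i}{v_j}=0\ \text{ for every edge }ij .
\]
The function $\vartheta'(G)$ of \cite{Schr} has the further constraints $\ip{v_i}{v_j}\ge0$ for all $i,j$. We write $v_{C,\alpha}$ for the vector of the vertex $(C,\alpha)$, and $w_C=\sum_\alpha v_{C,\alpha}$.

\begin{lemma}\label{lem:basic}
Every feasible solution for $G_\phi$ or $\Gx$ has the following properties.
\begin{enumerate}
\item The vector $w_C$ is the projection of $v_0$ on the span of the cloud of $C$, and this cloud contributes $\|w_C\|^2\le1$ to the objective. Hence the value is $m$ exactly when $w_C=v_0$ for all $C$.
\item For every variable $x$ there is a symmetric orthogonal map $R_x$ such that $R_xv_{C,\alpha}=\alpha_xv_{C,\alpha}$ whenever $x$ occurs in $C$.
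\end{enumerate}
\end{lemma}

\begin{proof}
The vectors of a cloud are orthogonal, so $\ip{v_0-w_C}{v_{C,\alpha}}=0$ for all $\alpha$. This gives the first part. The vectors with $\alpha_x=1$ are orthogonal to those with $\alpha_x=-1$. Let $R_x$ be the identity on the span of the former, and minus the identity on its orthogonal complement.
\end{proof}

Conversely, suppose that adjacent vertices have orthogonal vectors and that every cloud sums to the unit vector $v_0$. Then $\|v_i\|^2=\ip{v_0}{v_i}$ holds automatically, and the value is $m$.

\section{Proofs}

\subsection{The theta function and EQ}

\begin{proof}[Proof of Lemma \ref{lem:eq}]
Take a solution of value $m$, and define the unit vectors $u_\one=v_0$ and $u_x=R_xv_0$. For a clause $C$ with equation $xyz=\varepsilon$ we have $u_x=\sum_\alpha\alpha_xv_{C,\alpha}$ and $R_xu_y=\varepsilon u_z$. We claim that $u_p=\sigma u_q$ for every derived relation $p=\sigma q$. This rules out a refutation.

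The map $R_x$ turns $u_x=\sigma u_y$ into $v_0=\sigma\varepsilon u_z$ and back, which handles (E1) and (E2). In the Lov\'{a}sz case, (E3) follows by applying $R_x$ to $u_y=\tau u_{y'}$. In the Schrijver case the numbers $\ip{v_{C,\alpha}}{v_{C',\beta}}$ form a probability distribution on the pairs $(\alpha,\beta)$, under which $\alpha_p\beta_q$ has mean $\ip{u_p}{u_q}$. The premises force $\alpha_x\beta_{x'}=\sigma$ and $\alpha_y\beta_{y'}=\tau$ on its support. So $\alpha_z\beta_{z'}=\sigma\tau\varepsilon\varepsilon'$ there, as required.

Now suppose that EQ does not refute $\phi$. Choose unit vectors $u_p$ such that $u_p=\sigma u_q$ if $p=\sigma q$ is derivable, and $u_p\perp u_q$ if neither sign is. Put $v_0=u_\one$ and
\begin{equation}\label{eq:xorvec}
v_{C,\alpha}=\tfrac14\,(v_0+\alpha_xu_x+\alpha_yu_y+\alpha_zu_z).
\end{equation}
Each cloud sums to $v_0$. Call the four summands $a_0,a_1,a_2,a_3$, in this order. Closure under (E1) and (E2) says that
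\begin{equation}\label{eq:closed}
\ip{a_0}{a_i}=\ip{a_j}{a_k}\quad\text{whenever }\{i,j,k\}=\{1,2,3\}.
\end{equation}
Let $a'_0,\dots,a'_3$ be the summands of an adjacent vertex, numbered so that the two vertices disagree on their first variable. Then $a'_1=-a_1$. Let $\pi$ be the permutation $(0\,1)(2\,3)$. We have
\[
\ip{a_{\pi(i)}}{a'_{\pi(j)}}=-\ip{a_i}{a'_j}\quad\text{for all }i,j .
\]
This is immediate if $i,j\le1$, and it follows from \eqref{eq:closed} if exactly one of $i,j$ is at most $1$. For $i,j\ge2$ it is closure under (E3), or a trivial identity if both vertices lie in one cloud. Summing over $i,j$ shows that the two vectors are orthogonal.

In the Schrijver case we must also check nonnegativity between different clouds. Suppose that some term $\ip{a_i}{a'_j}$ is negative, so that $a'_j=-a_i$. If $i,j\ne0$, the computation above still gives inner product zero, because (E3) now needs no shared variable. Otherwise one of the two vectors has a summand $-v_0$, and that vector is zero by \eqref{eq:closed}.
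\end{proof}

\subsection{Counting subformulas}

A \emph{pairing} consists of $e$ labelled nodes with three labelled \emph{slots} each, and a perfect matching of the slots that never joins two slots of one node. We view it as a cubic multigraph and give it weight $c^e/e!$. Graphs with unmatched slots are weighted in the same way.

Let $\HH$ be the class of outerplanar multigraphs in the Lov\'{a}sz case, and of series-parallel multigraphs in the Schrijver case. Thus a graph is in $\HH$ if it contains no subdivision of $K_4$ and, in the Lov\'{a}sz case, none of $K_{2,3}$.

A \emph{cap} is a connected graph in $\HH$ with one unmatched slot. A \emph{chain} is a connected graph with an ordered pair of unmatched slots, which lies in $\HH$ after these are joined to a new node of degree two. A bare edge also counts as a chain, the \emph{trivial} one. \emph{Plain} chains are defined recursively. A plain chain is a sequence of zero or more beads joined in series. A \emph{bead} consists of two nodes joined by two plain chains, at least one of which is trivial in the Lov\'{a}sz case.

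Let $\FF^*$ be the family of all pairings in $\HH$. Let $\FF^{**}$ be the family of pairings in which each component arises from a nontrivial plain chain by matching its two ends.

\begin{lemma}\label{lem:gf}
The connected pairings in $\HH$ have total weight $\mu(c)$ for $c<c^*$, and infinite total weight for $c>c^*$. The total weight of $\FF^*$ is finite for $c<c^*$, and that of $\FF^{**}$ is finite for $c<c^{**}$.
\end{lemma}

\begin{proof}
Consider a node $a$ of degree three in a connected graph in $\HH$ of maximum degree three. It is incident with three, one or no bridges. In the last case its removal leaves the graph connected, so its edges extend to three internally disjoint paths that end at a common node $b$. A connection between the interiors of two of these paths would give a subdivision of $K_4$. Hence the graph consists of $a$, $b$ and three separate branches between them. The node $b$ is unique, being the only other node on all cycles through $a$. In the Lov\'{a}sz case some branch is a bare edge, as otherwise we have a subdivision of $K_{2,3}$. Conversely, we stay in $\HH$ when we attach caps by bridges, or substitute chains for edges of a cycle or of a graph made of three such paths, provided in the Lov\'{a}sz case that one of the three paths remains a bare edge.

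Let $f$ and $s$ be the total weights of the caps and of the chains, as power series in $\lambda=6c$. Here $\lambda$ is the weight of a node whose three slots play distinct roles. The first node of a cap carries either two caps or both ends of a nontrivial chain. This gives the second equation of \eqref{eq:system}.

For a nontrivial chain, add the node of degree two and apply the decomposition to the first node $a$. If $a$ has a bridge, then it carries a cap and is followed by a chain, which contributes $\lambda fs$. Otherwise $a$ is joined to $b$ by an unordered pair of chains, and $b$ is followed by a chain. The pair has weight $s^2/2$ in the Schrijver case and $(s^2-(s-1)^2)/2$ in the Lov\'{a}sz case, that is, $Q'(s)/6$. This gives the first equation.

In terms of $s-1$ and $f$, the system has nonnegative coefficients. Iterating it from $(s,f)=(1,0)$ gives an increasing sequence that tends to the sums of the two series and stays below every solution. So both series converge exactly when $c\le c^*$, and their sums are then the least solution.

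Let $W$ be the total weight of the connected pairings in $\HH$. Decomposing at a marked node gives
\[
\lambda\frac{dW}{d\lambda}=\frac{\lambda f^3}6+\frac{\lambda f(s-1)}2+\frac{\lambda^2Q(s)}6 .
\]
Hence $W$ has radius of convergence $c^*$. The partial derivatives of \eqref{eq:mu} in $s$ and $f$ vanish by \eqref{eq:system}, so $\lambda\,d\mu/d\lambda$ equals the same expression. Both functions vanish at $0$, so $W=\mu$, and $\FF^*$ has weight $\exp(\mu)$.

The weight $s_0$ of the plain chains satisfies $s_0=1+\lambda^2s_0Q'(s_0)/6$. It is finite when $\lambda^2\le\max_{s\ge1}6(s-1)/(sQ'(s))$. This maximum is $(2-\sqrt2)^2$ in the Lov\'{a}sz case, at $s=1+1/\sqrt2$, and $8/27$ in the Schrijver case, at $s=3/2$. In both cases it equals $(6c^{**})^2$. The weight of $\FF^{**}$ is at most $\exp(s_0)$.
\end{proof}

We regard the clauses of a subformula $A$ as nodes, and the occurrences of variables as slots. The \emph{degree} of a variable is its number of occurrences in $A$. If $A$ has $e$ clauses and $\nu$ variables, put
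\[
D(A)=2\nu-3e=\sum_x(2-\deg x).
\]
For $m=O(n^{3/2})$, a fixed $A$ has $O(n^{D(A)/2})$ copies in $\phi$ in expectation. If $A$ has $\nu_1$ variables of degree one, then
\begin{equation}\label{eq:slots}
\sum_{\deg x\ne2}\deg x\ \le\ \nu_1+3\sum_{\deg x\ge3}(\deg x-2)\ =\ 4\nu_1-3D(A).
\end{equation}

Let $\FF$ be $\FF^*$ or $\FF^{**}$, let $B$ be a constant, and suppose that $j=2-D(A)\ge0$. We call $A$ \emph{$B$-tame} for $\FF$ if $\FF$ contains a pairing with the following two properties.
\begin{itemize}
\item Its nodes are the clauses of $A$ and at most $B(j+1)$ others.
\item All but at most $B(j+1)$ slots of $A$ hold a variable of degree two whose two slots are matched to each other.
\end{itemize}

\begin{lemma}\label{lem:tame}
Let $m\le c_0n^{3/2}$, where $c_0<c^*$ if $\FF=\FF^*$ and $c_0<c^{**}$ if $\FF=\FF^{**}$. Fix $B$, and consider the $B$-tame subformulas of $\phi$ with at most $\ln^3n$ clauses.
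\begin{enumerate}
\item W.h.p.\ all of them have $D\ge0$ and at most $\ln^2n$ clauses.
\item The probability that one of them has $D=0$ and more than $k$ clauses is at most $\eta_k$, where $\eta_k$ does not depend on $n$ and tends to $0$ as $k\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $c_1>c_0$ at which $\FF$ has finite weight. Then $\FF$ has $O(i!\,c_1^{-i})$ pairings on $i$ nodes. The \emph{shape} of a sequence of $e$ clauses is the partition of its $3e$ slots into variables. A tame shape with $D=2-j$ is determined by a pairing on between $e$ and $e+B(j+1)$ nodes, a set of at most $B(j+1)$ exceptional slots, and a partition of that set. Since $j\le3e+2$, there are at most $e!\,c_1^{-e}(Ke)^{K(j+1)}$ such shapes, for some constant $K$. A given sequence of clauses has a given shape with probability at most $(1+o(1))n^{\nu-3e}$. So the expected number of these subformulas is at most
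\[
2\,(Ke)^{K(j+1)}\,(c_0/c_1)^e\,n^{1-j/2}.
\]
Increasing $j$ by one multiplies this bound by $n^{-1/2+o(1)}$. The first part follows by summing over $j\ge3$, and separately over $e>\ln^2n$. The second follows by taking $j=2$ and summing over $e>k$.
\end{proof}

\subsection{The limit law}

We organize derivations as \emph{runs}. A run grows a forest $T$ whose edges are relations. A relation is \emph{known} if it is the product of the relations along a path of $T$, possibly of length zero, and its two ends are then \emph{related}. A \emph{step} applies a rule whose premises are known and whose conclusion is not, and adds the conclusion as an edge. If this edge closes a cycle (possibly a loop), the run \emph{fails} and stops. In the run of EQ we take an (E3) step only if no (E1) or (E2) step is available, and we go on as long as possible. This run fails exactly when EQ refutes $\phi$.

Let $P$ be a nontrivial path of the forest, or the cycle closed at a failure. Let $S(P)$ be the smallest set of steps that contains the steps that created the edges of $P$ and, along with any step, the steps that created the edges of its premise paths. The \emph{witness} $A(P)$ is the set of clauses used by the steps of $S(P)$.

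\begin{lemma}\label{lem:growth}
If some witness has more than $L$ clauses, then some witness has more than $L$ and at most $4L+2$ clauses.
\end{lemma}

\begin{proof}
Among those $P$ with $|A(P)|>L$, take one that is completed first. It consists of its newest edge and at most two older paths. The newest step uses at most two clauses and two older premise paths.
\end{proof}

A derivation may reuse clauses and relations. The next lemma shows that the resulting irregularities are paid for by a decrease in $D$.

\begin{lemma}\label{lem:witness}
In the run of EQ, every witness $A=A(P)$ is $57$-tame for $\FF^*$. If $P$ is the cycle of a failure, then $D(A)\le0$, and if $D(A)=0$ then all variables of $A$ have degree two and form a pairing in $\HH$.
\end{lemma}

\begin{proof}
Let $S=S(P)$ have $t$ steps. Put $\ell=2$ if $P$ is a path and $\ell=0$ if it is a cycle. Let $T'$ be the graph on $\one$ and the variables of $A$ whose edges are the conclusions of the steps of $S$. Call its components \emph{classes}. By the definition of $S$,
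\begin{itemize}
\item[$(*)$] every edge of $T'$ lies on $P$ or on a premise path of a later step of $S$.
\end{itemize}

\emph{Groups.} Join two clauses of $A$ if an (E3) step of $S$ uses both, and call the components \emph{groups}. Every step of $S$ belongs to one group, and all clauses of a group meet the same classes. We claim that a group of $g$ clauses has exactly $g-1$ steps of type (E3), followed by at most one other step.

At a given time, call a clause \emph{settled} if its equation follows from the known relations. Call two clauses \emph{parallel} if known relations match up their variables and turn one equation into the other. This is transitive, and a successful (E3) step makes its two clauses parallel. Note that a relation that follows from the known relations is itself known. So no (E1) or (E2) step uses a settled clause.

When an (E3) step is taken, each clause is either settled or has its three variables and $\one$ pairwise unrelated. If one clause of the step were settled, then two of $x,y,\one$ would be related, hence also two of $x',y',\one$. The other clause would then be settled too, and the conclusion would be known. So both clauses are unsettled. They are not parallel, since otherwise the conclusion would again be known. Thus the (E3) steps of a group form a spanning tree of it. A successful (E1) or (E2) step settles its clause and all clauses parallel to it, and none of them is used again. So it is the last step of its group, which proves the claim.

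\emph{Counting variables.} Let $r_i$ be the number of groups whose last step has type (E$i$), and put $\delta=t-r_1-r_2-r_3\ge0$. By the claim, $e=t+r_3$. Let $q$ be the number of classes that do not contain $\one$. Since $T'$ has $(2-\ell)/2$ cycles, $2\nu=2t+2q-2+\ell$.

Take a class that contains neither $\one$ nor $P$, and the last step of $S$ whose clauses meet it. This is the last step of its group, and by $(*)$ its conclusion lies in another class. Charge the class to this group. A group ending with (E3) is charged at most twice, and a group ending with (E2) is never charged. A group ending with (E1) is charged at most once, and not at all if the premise path of that step passes through $\one$. Let $r_1'$ be the number of such (E1) steps. Let $\chi=1$ if $P$ contains $\one$, and $\chi=0$ otherwise. Then
\[
q\le1-\chi+2r_3+r_1-r_1'.
\]
The edges of $T'$ at $\one$ are the $r_1$ conclusions of (E1) steps. The premise path of an (E2) step contains one of them. The premise paths of an (E3) step contain none, as its clauses are unsettled. So $(*)$ gives $r_1\le r_2+2r_1'+2\chi$. Altogether,
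\begin{equation}\label{eq:D}
D(A)\le\ell-t+r_3+2r_1-2r_1'-2\chi\le\ell-\delta .
\end{equation}

\emph{Variables of degree one.} Let $z$ occur in only one clause $C$ of $A$, and suppose that it is not an end of $P$. Consider the first step of $S$ that uses $C$. No earlier edge of $T'$ meets $z$, and no other clause of $A$ contains $z$. So $z$ is not in a premise of this step, and is therefore an end of its conclusion. By $(*)$, this edge lies on $P$ or on a later premise path. Either that premise ends at $z$, or there is a second edge of $T'$ at $z$. In both cases a second step uses $C$. Thus $z$ is an end of a conclusion in a group with at least two steps. Such groups have at most $2\delta$ steps in total, so
\[
\nu_1\le\ell+4\delta .
\]
If $P$ is a cycle, \eqref{eq:D} gives $D(A)\le0$. Equality forces $\delta=\nu_1=0$, and then all degrees are two. In general $j=2-D(A)\ge\delta$, and by \eqref{eq:slots} at most $19j+2$ slots hold a variable of degree other than two.

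\emph{The graph.} Let $H$ be the graph on the clauses of $A$ whose edges are the variables of degree two. Given a cycle of $H$, assign $-1$ to its edges, and $1$ to $\one$ and to all other variables. The variables of every clause of $A$ then have product $1$. The rules, with all signs ignored, are sound for this assignment. So it is constant on every class.

Suppose that a clause $C$ has degree three in a subdivision of $K_4$ or $K_{2,3}$ in $H$. Each variable of $C$ lies on a cycle, so none is in the class of $\one$. Hence $C$ is used by an (E3) step, with some clause $C'$, and every cycle through $C$ passes through $C'$. A subdivision of $K_4$ has no such node $C'$. In a subdivision of $K_{2,3}$, the node $C'$ must be the other node of degree three. It shares no variable with $C$, which the Lov\'{a}sz case forbids. So $H\in\HH$.

Finally, attach to each unmatched slot of $H$ the cap that consists of a triangle with one doubled edge. This adds at most $57j+6$ nodes and gives a pairing in $\FF^*$.
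\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:law}]
A \emph{cover} is a subformula whose variables all have degree two and form a connected pairing in $\HH$. It is \emph{odd} if the signs $\varepsilon$ of its equations have product $-1$. The equations of a cover are contradictory exactly when it is odd, since otherwise they can be solved along a spanning tree.

EQ refutes every odd cover. Indeed, by induction on the decomposition in Lemma \ref{lem:gf}, it relates the end variable of each cap to $\one$, and the two end variables of each chain to each other. The sign of the relation is the product of the signs in that cap or chain. Decomposing the cover at any node and applying one more rule gives a contradiction.

Let $\mu_k$ be the weight of the connected pairings in $\HH$ with at most $k$ nodes. The expected number of odd covers with at most $k$ clauses tends to $\mu_k/2$. A union of distinct covers has $D<0$ unless their sets of variables are disjoint. Hence the $i$-th factorial moment of this number tends to $(\mu_k/2)^i$, and the probability that there is no such cover tends to $\exp(-\mu_k/2)$. Letting $k\to\infty$ and using Lemma \ref{lem:gf} proves the case $c>c^*$, and the upper bound in the case $c<c^*$.

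Now let $c<c^*$. By Lemmas \ref{lem:tame}, \ref{lem:growth} and \ref{lem:witness}, w.h.p.\ every witness has at most $\ln^2n$ clauses and $D\ge0$. If the run fails, the witness of the failure then has $D=0$, so it is a disjoint union of covers. Its equations are contradictory, so one of these covers is odd. Covers are tame, so except with probability $\eta_k$ this one has at most $k$ clauses. Thus the run does not fail with probability at least $\exp(-\mu_k/2)-\eta_k-o(1)$. Let $k\to\infty$.
\end{proof}

\subsection{Beyond the XOR threshold}

In $G_\phi$ a clause need not be satisfied as a XOR. It is enough to make two of its literals opposite. We use this freedom to do without (E1) and (E2), and so without caps. The few small dense subformulas are satisfied in advance.

Let $E$ be a subformula with variable set $X$. Assume that $E$ is satisfiable as a 3CNF formula, and that every other clause has at most one variable in $X$. Fix a satisfying assignment on $X$, and call the other variables and their literals \emph{free}. We define a run on the free variables and the clauses outside $E$. A clause is \emph{done} if its free variables are all related and two of its free literals are known to be opposite. The steps use only clauses that are not done.
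\begin{itemize}
\item[(N1)] For a clause with exactly two free literals $a,b$, add $a=-b$. There is no premise.
\item[(N2)] For a clause with free literals $a,b,d$, from the premise $a=\pm b$ add $d=-a$.
\item[(E3)] As before, but only if no (N1) or (N2) step is available.
\end{itemize}
We call this the \emph{modified run}, and its first two kinds of steps \emph{N-steps}. When no N-step is available, every clause that is not done has three free and pairwise unrelated variables. Witnesses are defined as before, and Lemma \ref{lem:growth} still holds.

\begin{lemma}\label{lem:satvec}
If the modified run ends without failing, then $\theta(G_\phi)=m$.
\end{lemma}

\begin{proof}
For the free variables choose unit vectors $u_x\perp v_0$ such that $u_x=\sigma u_y$ if $x=\sigma y$ is known at the end, and $u_x\perp u_y$ if $x,y$ are unrelated. In a clause of $E$, give $v_0$ to the fixed assignment. In another clause that is not done, give the vectors \eqref{eq:xorvec} to the four XOR assignments. A done clause has two assignments that agree with the known relations and the fixed values, and both satisfy it. Give such an assignment $\alpha$ the vector $(v_0+\alpha_xu_x)/2$, which is the same for all free variables $x$ of the clause. All other vectors are zero.

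Every cloud sums to $v_0$, and no vertex with a nonzero vector contradicts the fixed values. For the vectors \eqref{eq:xorvec} the proof of Lemma \ref{lem:eq} applies, since both sides of \eqref{eq:closed} vanish and these clauses are closed under (E3). Every vector $v$ that we defined has $|\ip{u_x}{v}|\le\ip{v_0}{v}$ for all free $x$. Moreover $\ip{u_x}{v}=\beta_x\ip{v_0}{v}$ if its vertex gives $x$ the value $\beta_x$. So its inner products with $v_0$ and with $(v_0+\alpha_xu_x)/2$ are nonnegative, and the latter is zero if $\beta_x=-\alpha_x$.
\end{proof}

\begin{lemma}\label{lem:satwitness}
There is an absolute constant $B_1$ for which the following holds. Suppose that $D(E)=0$, and let $A=A(P)$ be a witness of the modified run in which $h$ clauses meet $X$. Then $A\cup E$ is $(B_1+3|E|)$-tame for $\FF^{**}$, and if $h=0$ then $A$ is $B_1$-tame for $\FF^{**}$. If $P$ is the cycle of a failure, then $D(A\cup E)\le-h$.
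\end{lemma}

\begin{proof}
Let $A$ have $e$ clauses and $\nu'$ free variables. Put $D'=2\nu'-3e=D(A\cup E)$ and $j=2-D'$. Then $D(A)\ge D'$, with equality if $h=0$. Define groups, and classes of free variables, as in Lemma \ref{lem:witness}.

\emph{Counting variables.} As before, the (E3) steps of a group form a spanning tree of it. After a successful N-step, its clause and each clause parallel to it has all its free variables related. These clauses take part in no further (E3) step, and a further N-step on one of them fails. Call a group \emph{pure} if it has no N-step, and let $r$ be the number of pure groups. The number $t'$ of successful steps in $S(P)$ is then at most $e-r$.

Charge the classes that do not contain $P$ to groups as before. A group ending with an N-step meets only the class of its last conclusion, and is not charged. So there are at most $1+2r$ classes, and $\nu'\le t'+1+2r$. Hence
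\begin{equation}\label{eq:Dsat}
D'\le2-(e-2r)-2(e-r-t').
\end{equation}
A group of $g$ clauses contributes $g-2\ge0$ to $e-2r$ if it is pure, and $g$ otherwise. The $h$ clauses that meet $X$ are used by (N1) steps and form groups of size one. So $h\le e-2r\le j$.

Suppose that $P$ is the cycle of a failure. If the failing step is the second N-step of its group, then this group has at least two clauses, and $e-2r\ge h+2$. Otherwise $t'\le e-r-1$. In both cases \eqref{eq:Dsat} gives $D'\le-h$.

\emph{Exceptional slots.} Call a pure group of two clauses \emph{regular}, and likewise its clauses and its only step. Since $e-2r\le j$, at most $3j$ clauses are irregular. A variable of degree one in a regular clause is an end of $P$. Otherwise the argument in Lemma \ref{lem:witness} would give a second step that uses the clause. So $\nu_1\le9j+2$. Call a variable \emph{special} if its degree in $A$ is not two or if it occurs in an irregular clause. By \eqref{eq:slots}, special variables occupy $O(j+1)$ slots.

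\emph{The pairing.} Match the two slots of each variable that is not special. For each regular step, draw three auxiliary \emph{links} between the slots of its two clauses: the premise links $xx'$ and $yy'$, and the conclusion link $zz'$. Links and matched pairs form alternating cycles and paths on the slots of the regular clauses. Complete the matching by matching the two ends of each path. Now only cycles remain.

We claim that if such a cycle contains a premise link, then all its other links are conclusion links of earlier steps. To see this, walk away from the premise link in either direction, before the matching is completed. A variable on the premise path that is not special has just two slots, both in regular clauses, and a regular clause is used by only one step. If the variable is interior to the path, its slots therefore belong to the conclusion links of its two edges on the path. If it is an end of a nontrivial path, they belong to the premise link and to the conclusion link of its one edge. So the walk follows the premise path until it returns or stops at a special variable. This proves the claim. A trivial premise $x=x$ gives a cycle with no other link.

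By induction on time, the two clauses of each regular step are the two nodes of a bead. The two chains of this bead are the sequences of earlier beads along the cycles of its premise links. Each cycle without a premise link closes a sequence of beads into a component. So we have a pairing in $\FF^{**}$ on the regular clauses. Join each irregular clause by a triple edge to a new node. This adds at most $3j$ nodes and stays in $\FF^{**}$, which proves the statement about $A$. Doing the same for the clauses of $E$ proves the statement about $A\cup E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sat}]
Fix $k$. Let $E$ be the union of all subformulas with at most $k$ clauses and $D\le0$. Their expected number is bounded, so there is a constant $k'$ such that $|E|\le k'$ with probability at least $1-1/k$. W.h.p.\ no subformula with at most $k'+1$ clauses has $D<0$. Assume both events.

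Every set of clauses of $E$ then has at least as many variables as clauses, so $E$ is satisfiable by Hall's theorem. The inequality $D(A\cup A')\le D(A)+D(A')-D(A\cap A')$ gives $D(E)=0$ by induction. No other clause has two variables in $X$, since adding it to $E$ would make $D$ negative. So the modified run is defined.

Apply Lemma \ref{lem:tame} with $B=B_1+3k'$, together with Lemmas \ref{lem:growth} and \ref{lem:satwitness}. Except with probability $o(1)$, every witness $A$ has at most $\ln^2n$ clauses and $D(A\cup E)\ge0$. The witness of a failure then has $h=0$ and $D(A)=0$, and it is $B_1$-tame. It is not contained in $E$, so it has more than $k$ clauses. By Lemma \ref{lem:tame} with $B=B_1$, this has probability at most $\eta_k$. Lemma \ref{lem:satvec} now gives
\[
\Pr[\theta(G_\phi)<m]\le1/k+\eta_k+o(1).
\]
Since $B_1$ does not depend on $k$, the theorem follows by letting $k\to\infty$.
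\end{proof}

\subsection{Denser formulas}

Take any feasible solution of the program for $\vartheta(G_\phi)$. For a literal $a=\pm x$ put $R_a=\pm R_x$ and $u_a=R_av_0$. For a clause $C=(a\vee b\vee d)$ put
\[
\Gamma_C=\ip{v_0}{u_a+u_b+u_d}-\ip{u_a}{u_b}-\ip{u_a}{u_d}-\ip{u_b}{u_d}.
\]
A \emph{matched pair} consists of two clauses that share exactly two variables. We write it as $C=(a\vee b\vee d)$ and $C'=(a'\vee b'\vee d')$, where $a'=\pm a$ and $b'=\pm b$, and we define $\sigma=\pm1$ by $a'b'=\sigma ab$.

\begin{lemma}\label{lem:pair}
For every matched pair,
\[
\|w_C\|^2+\|w_{C'}\|^2\le2-\frac{2-\sqrt2}8+\frac18\Bigl(\Gamma_C+\Gamma_{C'}+\frac{\sigma}{\sqrt2}\ip{u_d}{u_{d'}}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $U=(R_aR_b+R_bR_a)/2$ and
\[
F=\tfrac18\,(7I+R_a+R_b+R_d-R_aR_b-R_aR_d-R_bR_d+UR_d).
\]
The seven operators after $7I$ have norm at most $1$, so $\ip{v}{Fv}\ge0$ for all $v$. The span of the cloud of $C$ is invariant under the symmetric maps $R_a,R_b,R_d$, and hence so is its orthogonal complement. On this span $F$ is the identity, because it multiplies $v_{C,\alpha}$ by the value of $1-(1-a)(1-b)(1-d)/8$ at $\alpha$. Therefore
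\[
\|w_C\|^2\le\ip{v_0}{Fv_0}=\tfrac18\bigl(7+\Gamma_C+\ip{Uv_0}{u_d}\bigr).
\]
The same holds for $C'$, with $\sigma U$ in place of $U$. Add the two bounds, put $\rho=\sigma\ip{u_d}{u_{d'}}$, and use
\[
\ip{Uv_0}{u_d+\sigma u_{d'}}\le\sqrt{2+2\rho}\le\sqrt2+\rho/\sqrt2 .\qedhere
\]
\end{proof}

We need two standard inequalities. Grothendieck's inequality, with Krivine's bound \cite{Kri}, says that for every real matrix $(A_{pq})$ and all unit vectors $u_p$,
\[
\sum_{p,q}A_{pq}\ip{u_p}{u_q}\le1.8\max_{\xi_p,\zeta_q=\pm1}\sum_{p,q}A_{pq}\xi_p\zeta_q .
\]
Bernstein's inequality says that a sum of independent mean zero random variables, each of absolute value at most $K$, with total variance at most $V$, exceeds $\sqrt{2VL}+2KL/3$ with probability at most $\exp(-L)$.

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Adding clauses cannot decrease $m-\vartheta(G_\phi)$, so in the first part we may take $m=\lceil7n^{3/2}\rceil$. Thus $m=o(n^2)$ throughout. Put $N=9m^2/n^2$.

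Two given clauses are matched with probability $(18+o(1))/n^2$, and these events are pairwise independent. So w.h.p.\ there are $(1+o(1))N$ matched pairs. In expectation, $O(m^3/n^4)=o(N)$ of them share a clause with another matched pair. Hence w.h.p.\ there are $M=(1+o(1))N$ matched pairs, no two of which have a clause in common. We choose them without looking at the signs of the literals.

\emph{Upper bound.} Apply Lemma \ref{lem:pair} to these pairs, and bound the contribution of every other cloud by $1$. The value of any feasible solution is at most
\[
m-\frac{2-\sqrt2}8M+\frac Z8,\qquad
Z=\sum_{\text{pairs}}\Bigl(\Gamma_C+\Gamma_{C'}+\frac\sigma{\sqrt2}\ip{u_d}{u_{d'}}\Bigr).
\]
Here $Z$ has the form $\sum A_{pq}\ip{u_p}{u_q}$ in the $n+1$ unit vectors $v_0$ and $u_x$. Each pair contributes $13$ terms. Their coefficients are, up to sign, distinct nonconstant monomials in the six random signs of its literals, one of them divided by $\sqrt2$.

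For fixed $\xi,\zeta$, the sum $\sum A_{pq}\xi_p\zeta_q$ therefore consists of $M$ independent contributions, each of mean zero, absolute value at most $13$ and variance $12.5$. Apply Bernstein's inequality with $L=1.4n$, a union bound over the $4^{n+1}$ choices of $\xi,\zeta$, and Grothendieck's inequality. W.h.p.\ $Z\le10.7\sqrt{Mn}+22n$ for all choices of the unit vectors, and so
\[
8\bigl(m-\vartheta(G_\phi)\bigr)\ge(2-\sqrt2)M-10.7\sqrt{Mn}-22n .
\]
In the first part $M=(441+o(1))n$, and the right side exceeds $11n$. In the second part $M/n\to\infty$, and the right side is $(2-\sqrt2+o(1))N$.

\emph{Lower bound.} Give zero vectors to all clauses in the following configurations:
\begin{itemize}
\item two clauses on the same three variables;
\item a matched pair and a third clause that contains at least two of its four variables;
\item two matched pairs with no common clause and at least two common variables.
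\end{itemize}
The expected numbers of these configurations are $O(m^2/n^3)$, $O(m^3/n^4)$ and $O(m^4/n^6)$, so w.h.p.\ we lose $o(N)$. The remaining clauses split into \emph{units}, namely single clauses and at most $(1+o(1))N$ matched pairs. Any two units share at most one variable.

Fix orthonormal vectors $v_0$ and $u_x$, one for each variable. Give a single clause the vectors \eqref{eq:xorvec}, so that it contributes $1$. For a matched pair, take the space of functions from $(a,b)\in\{\pm1\}^2$ to $\mathbb R^2$, with the inner product averaged over $(a,b)$. The five functions
\begin{align*}
&v_0=(1,0),\qquad u_a=(a,0),\qquad u_b=(b,0),\\
&u_d=\frac{ab}{\sqrt2}(1,1),\qquad u_{d'}=\frac{a'b'}{\sqrt2}(1,-1)
\end{align*}
are orthonormal. For an assignment $\alpha$ to $C$, let $v_{C,\alpha}$ equal $(v_0+\alpha_du_d)/2$ at the point $(a,b)=(\alpha_a,\alpha_b)$, and zero elsewhere. Do the same for $C'$. Assignments that disagree get orthogonal vectors, and the eight vectors of each clause sum to $v_0$. The falsifying assignment of each clause has squared norm $\frac14\cdot\frac{2-\sqrt2}4$. Omitting these two vectors, the pair contributes $2-(2-\sqrt2)/8$.

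Embed the space of each pair isometrically, so that its five functions go to the fixed vectors of the same names, with $u_{-x}=-u_x$. Use new coordinates for the remaining dimensions. In every unit $\ip{v_{C,\alpha}}{u_x}=\alpha_x\ip{v_{C,\alpha}}{v_0}$ for each variable $x$ of $C$. If two vertices from different units disagree on $x$, then only the directions $v_0$ and $u_x$ contribute to their inner product, and the two contributions cancel. So the solution is feasible, and its value is at least $m-(2-\sqrt2+o(1))N/8$.
\end{proof}

\end{document}
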